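# Sharp scaling thresholds for two-dimensional Bose gases with two-body attraction and three-body repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons in the plane with an attractive two-body potential of strength $a$ and range $N^{-\alpha}$, and a repulsive three-body potential of range $N^{-\beta}$. The cubic–quintic nonlinear Schrödinger (NLS) limit of the ground state problem was previously known only within the range $\beta<1/4$. We prove energy convergence and condensation for all $\alpha,\beta>0$ when $a$ is below the critical value $a_*$. If the three-body potential is positive near the origin and $\beta\le1$, we prove them for $\alpha<2\beta$ when $a>a_*$, and for $\alpha<1+2\beta$ when $a=a_*$. Both thresholds are sharp. At $\beta=1$ the quintic coupling becomes a three-body scattering energy. We also obtain the sharp range of collapse rates.

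## 1. Introduction

### 1.1 The model

On $L^2_{\rm sym}(\mathbb R^{2N})$ consider
$$
H_N=\sum_{i}\big(-\Delta_i+V(x_i)\big)-\frac a{N-1}\sum_{i<j}U_R(x_i-x_j)+\frac b{(N-1)(N-2)}\sum_{i<j<k}W_r(x_i-x_j,x_i-x_k),
$$
where
$$
U_R=R^{-2}U(\cdot/R),\qquad W_r=r^{-4}W(\cdot/r),\qquad R=N^{-\alpha},\qquad r=N^{-\beta},\qquad \alpha,\beta>0 .
$$
Either $V=|x|^s$ with $s>0$, or $V=0$. As in Nguyen–Ricaud [1], $U$ and $W$ are nonnegative and bounded with integral one, $U$ is even, and $W(x_1-x_2,x_1-x_3)$ is symmetric in $x_1,x_2,x_3$. We say that $W$ *has a core* if $W\ge c>0$ a.e. near the origin.

Let $e_N=N^{-1}\inf\operatorname{spec}H_N$, and let
$$
\mathcal E_{a,b}(u)=\int_{\mathbb R^2}\Big(|\nabla u|^2+V|u|^2-\frac a2|u|^4+\frac b6|u|^6\Big),\qquad e(a,b)=\inf_{\|u\|_2=1}\mathcal E_{a,b}(u).
$$
Let $a_*$ be the best constant in $\frac{a_*}2\|u\|_4^4\le\|\nabla u\|_2^2\|u\|_2^2$. Let $Q$ be the positive radial optimizer with $\|Q\|_2=\|\nabla Q\|_2=1$, and put $Q_\lambda=\lambda^{-1}Q(\cdot/\lambda)$.

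### 1.2 Previous results

Nguyen and Ricaud [1] proved $e_N\to e(a,b)$ and condensation in a trap for $\alpha<1/8$ and $\beta<1/16$, assuming $\alpha<\beta$ if $a\ge a_*$. A remark there extends this to $\alpha<1/4$, $\beta<1/8$. For $a\to a_*$ and $b\to0$ they proved collapse onto $Q$ at length $N^{-\eta}$ when
$$
\eta<\min\Big\{\frac\alpha{s+3},\ \frac{1-8\alpha}{4s},\ \beta,\ \frac{1-16\beta}{4s}\Big\}.
$$
They left open the rest of the high-density regime ($\alpha<1/2$, $\beta<1/4$) and the dilute regimes beyond it.

The best related results that I know of are the following.

* Nguyen [2] proved convergence of the energy for $V=0$ and $\alpha<\beta<1/4$, for three-body potentials of product form whose factor has nonnegative Fourier transform.
* Li, Li and Wang [3] treated rotating gases with $\alpha<1/12$ and $\beta<1/24$.
* For $b=0$ and $a<a_*$, Junge and Visconti [4], improving on [5, 6], covered all $\alpha$ and also $R=\exp(-N^\theta)$ with $\theta<1$. Lewin, Nam and Rougerie [7] treated sufficiently slow collapse for $b=0$ and $\alpha<1/2$.
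* In three dimensions, Nam, Ricaud and Triay [8] derived the quintic Gross–Pitaevskii functional for a purely repulsive gas. Triay and Visconti [9] proved $H_N\ge-CN$ in the presence of attraction, for $\alpha\le\beta\le1/2$ and $W$ with a core.

### 1.3 New results

For a function $\phi(x,y)$ on $\mathbb R^2\times\mathbb R^2$ put $|D\phi|^2=|\nabla_x\phi|^2+|\nabla_y\phi|^2+|(\nabla_x+\nabla_y)\phi|^2$. Define
$$
S(g)=\inf_{\phi\in H^1(\mathbb R^4)}\int_{\mathbb R^4}\big(|D\phi|^2+gW|1-\phi|^2\big),\qquad
b_\beta=\begin{cases}b,&\beta<1,\\ S(b),&\beta=1,\\ 0,&\beta>1.\end{cases}
$$
This is the planar analogue of the scattering energy in [8]. One has $0<S(b)<b$ for $b>0$. Below, $\gamma^{(k)}_\Psi$ is the $k$-particle density matrix of $\Psi$, normalized to have trace one.

**Theorem 1 (fixed couplings).** *Fix $a,b>0$.*

*(i) Assume one of the following:*

* *(A) $a<a_*$, with $\alpha,\beta>0$ arbitrary;*
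* *(B) $\alpha<\beta\le1$;*
* *(C) $W$ has a core, $\beta\le1$, and either ($a>a_*$ and $\alpha<2\beta$) or ($a=a_*$ and $\alpha<1+2\beta$).*

*Then $e_N\to e(a,b_\beta)>-\infty$.*

*Suppose in addition that $V=|x|^s$, or that $V=0$ and $a>a_*$. Let $\Psi_N$ be normalized with $N^{-1}\langle\Psi_N,H_N\Psi_N\rangle=e_N+o(1)$. Then there are probability measures $\nu_N$ on the set $\mathcal M$ of nonnegative minimizers for $e(a,b_\beta)$ such that, for every $k$,*
$$
\operatorname{Tr}\Big|\gamma^{(k)}_{\Psi_N}-\int_{\mathcal M}|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\nu_N(u)\Big|\to0. \tag{1}
$$
*In case (A) one may also take $b=0$, and one may replace $N^{-\alpha}$ by any $R\to0$ with $\log(1/R)=o(N)$.*

*(ii) We have $e_N\to-\infty$ in each of the following cases:*

* *$a>a_*$, and either $\alpha>2\beta$ or $\beta>1$;*
* *$a>a_*$, $\alpha>\beta$, and $W=0$ near the origin;*
* *$a=a_*$, $\alpha>1+2\beta$, and $\int|x|^2U<\infty$.*

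In a trap, $\mathcal M$ is compact in $L^2$. Along a subsequence, $\nu_N$ can then be replaced by a fixed measure, as in [1].

For $W$ with a core and $U$ with finite second moment, Theorem 1 reads:

| coupling | $e_N\to e(a,b_\beta)>-\infty$ | $e_N\to-\infty$ |
|---|---|---|
| $a<a_*$ | all $\alpha,\beta$ | never |
| $a=a_*$ | $\beta\le1$ and $\alpha<1+2\beta$ | $\alpha>1+2\beta$ |
| $a>a_*$ | $\beta\le1$ and $\alpha<2\beta$ | $\alpha>2\beta$ or $\beta>1$ |

For the collapse regime put $m_V=s\int|x|^sQ^2$ and $m_6=\frac16\int Q^6$.

**Theorem 2 (collapse).** *Let $V=|x|^s$, $\beta\le1$, and $\int|x|^\sigma U<\infty$ with $\sigma\in\{1,2\}$. Let $\zeta\ge0$ and $\ell=\ell_N=N^{-\eta+o(1)}$ with $\eta>0$. Let $a=a_N$ and $b=b_N\ge0$ satisfy*
$$
\frac{1-a/a_*}{\ell^{s+2}}\to\frac{(1-\zeta)m_V}2,\qquad \frac b{\ell^{s+4}}\to\frac{\zeta m_V}{4m_6}. \tag{2}
$$
*Assume*
$$
\eta<\frac1{s+2},\qquad \eta<\frac{\sigma\alpha}{s+2+\sigma},\qquad\eta<\beta. \tag{3}
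$$
*If $\zeta\ge1$, assume also that $\alpha<\beta$, or that $W$ has a core and $\alpha<2\beta+s\eta/2$. Then*
$$
\ell^{-s}e_N\to e_\zeta:=\Big(\frac12+\frac1s-\frac\zeta4\Big)m_V. \tag{4}
$$
*If $\Psi_N$ is normalized and $N^{-1}\langle\Psi_N,H_N\Psi_N\rangle=e_N+o(\ell^s)$, then for every $k$*
$$
\operatorname{Tr}\big|\gamma^{(k)}_{\Psi_N}-|Q_\ell^{\otimes k}\rangle\langle Q_\ell^{\otimes k}|\big|\to0.
$$

*For $\sigma=2$ these ranges are sharp. The limit (4) fails if one inequality in (3) is strictly reversed while the other two hold (assuming $\zeta>0$ in the case of the third). It also fails if (3) holds, $\zeta>1$ and $\alpha>2\beta+s\eta/2$.*

Condition (2) is the collapse regime of [1], where $\sigma=1$. Theorems 1 and 2 therefore contain the main many-body theorem of [1].

We do not treat the borderline exponents, or the case $a=a_*$ with $\beta>1$ beyond what is stated in Theorem 1(ii). Unlike [4], we do not consider magnetic fields or sign-changing $U$.

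### 1.4 Method and credit

For the attraction, we condition on the positions of $o(N)$ particles and choose their number by the pigeonhole principle. This scheme comes from information-theoretic de Finetti theorems [10, 11], where it is applied to entropy. We apply it to the kinetic energy, viewed as Fisher information as in [12, 13], plus the squared $L^2$ norm of the density. The main new estimate is Lemma 3, whose proof uses the maximal function in the manner of Hedberg [14]. It gives a relative error of order $N^{-1}$ up to logarithms, and it does not use the trap.

For the repulsion, we use Neumann cells as in Lieb–Yngvason [15], and we spend kinetic energy only on a small set, as in Lieb–Seiringer [16]. The final identification of the collapse profile follows [17, 1].

## 2. Notation and standard facts

A *state* is a normalized symmetric function $\Phi\in C_c^\infty(\mathbb R^{2n})$ with $n\ge3$. Symmetric $C_c^\infty$ functions are a form core for $H_N$. It therefore suffices to prove the lower bounds and the condensation statements for states.

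We write $\gamma=\gamma_\Phi^{(1)}$, denote its density by $\rho=\rho_\Phi$, and set
$$
T=T(\Phi)=\|\nabla_1\Phi\|_2^2,\qquad I=I(\rho)=\|\nabla\sqrt\rho\|_2^2 .
$$
The expectations of $U_R(x_1-x_2)$ and $W_r(x_1-x_2,x_1-x_3)$ are denoted by $\langle U_R\rangle$ and $\langle W_r\rangle$. For $n=N$,
$$
N^{-1}\langle H_N\rangle=T+\int V\rho-\frac a2\langle U_R\rangle+\frac b6\langle W_r\rangle .
$$
Constants $c,C>0$ never depend on $N$. We use the following standard facts.

**(F1)** For probability densities, $\frac{a_*}2\int\rho^2\le I(\rho)$. Equality holds only if $\sqrt\rho$ is a translate of some $Q_\lambda$. The function $Q$ is smooth, strictly radially decreasing and exponentially decaying [18, 19].

**(F2)** We have $I(\rho_\gamma)\le\operatorname{Tr}(-\Delta\gamma)$ [20]. By Sobolev's inequality, bounded kinetic energy therefore bounds the density in each $L^q$, $1\le q<\infty$.

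If $u=\sqrt{\rho_\gamma}\in H^1$ is positive and $C^1$, equality forces $\gamma=|u\rangle\langle u|$. Indeed, for $\gamma=\sum_i|\phi_i\rangle\langle\phi_i|$ the difference of the two sides is $\sum_i\int u^2|\nabla(\phi_i/u)|^2$. Elements of $\mathcal M$ are positive and $C^1$, by elliptic regularity and the strong maximum principle.

**(F3)** A sequence of one-particle density matrices with bounded kinetic energy and tight densities has a subsequence converging in trace norm. Along it, the densities converge in each $L^q$, $1\le q<\infty$, and the kinetic and trap energies are lower semicontinuous.

**(F4)** Summing the Gagliardo–Nirenberg inequality over unit squares $B$ gives
$$
\int\rho^2\le C\,(1+I(\rho))\sup_B\int_B\rho .
$$

Finally, $S$ is nondecreasing and concave, hence continuous on $(0,\infty)$. Testing with a small positive bump gives $S(g)<g$. Sobolev's inequality in $\mathbb R^4$ gives $\int W|1-\phi|^2\ge1-C\|W\|_{4/3}\|D\phi\|_2$, so
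$$
g-Cg^2\le S(g)<g. \tag{5}
$$
Together with monotonicity, this shows $S>0$ on $(0,\infty)$.

## 3. The attractive term

In this section $0<R\le1$ and $L=1+\log(1/R)$. Constants depend only on $U$.

**Lemma 3.** *Let $\Phi$ be a state with density $\rho$ and two-particle density $P(x,y)$. For $\rho(y)>0$ let $\rho_y=P(\cdot,y)/\rho(y)$, and put*
$$
\delta=\int\rho(y)I(\rho_y)\,dy-I(\rho),\qquad q=\int\rho(y)\|\rho_y\|_2^2\,dy-\|\rho\|_2^2 .
$$
*Then $\delta,q\ge0$ and*
$$
\langle U_R\rangle\le\iint U_R(x-y)\rho(x)\rho(y)\,dx\,dy+C\sqrt{L(\delta+q)(1+I(\rho))}+CL\delta .
$$

*Proof. Step 1: the two increments.* Put $u=\sqrt\rho$ and $v_y=\sqrt{\rho_y}$. These are norms of smooth, compactly supported $L^2$-valued functions, so they are Lipschitz. Also $v_y$ vanishes wherever $u$ does. On $\{u>0\}$ define
$$
f_y=v_y/u,\qquad\xi_y=u\nabla f_y=\nabla v_y-v_y\nabla u/u,
$$
and set $\xi_y=0$ elsewhere. We have $\int\rho(y)v_y^2\,dy=u^2$ and $\int\rho(y)v_y\nabla v_y\,dy=u\nabla u$. Expanding the squares gives
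$$
\delta=\int\rho(y)\|\xi_y\|_2^2\,dy,\qquad q=\int\rho(y)\,q_y\,dy,\qquad q_y:=\|v_y^2-u^2\|_2^2. \tag{6}
$$

*Step 2: a pointwise bound.* Let $\mathsf M$ be the centered Hardy–Littlewood maximal function of $|\nabla u|$. Fix $x$ with $u(x)>0$ and put
$$
t=t(x)=\min\Big\{1,\frac{u(x)}{4\mathsf M(x)}\Big\}.
$$
The kernel $|z|^{-1}\mathbf 1_{|z|<t}$ is radially decreasing with integral $2\pi t$. Hence
$$
\int_{S^1}\int_0^t|\nabla u(x+\tau\omega)|\,d\tau\,d\omega=\int_{|x'-x|<t}\frac{|\nabla u(x')|}{|x-x'|}\,dx'\le2\pi t\,\mathsf M(x)\le\frac\pi2u(x).
$$
Let $\Omega\subset S^1$ be the set of directions for which the inner integral is at most $u(x)/2$. By Markov's inequality, $|\Omega|\ge\pi$. The set $G=\{x+\tau\omega:\omega\in\Omega,\ 0<\tau<t\}$ has area $|G|\ge t^2$, and $u\ge u(x)/2$ on $G$.

For a.e. $\omega\in\Omega$ and all $0<\tau<t$,
$$
f_y(x)\le f_y(x+\tau\omega)+\int_0^t|\nabla f_y(x+\tau'\omega)|\,d\tau'.
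$$
Average over $G$ and multiply by $u(x)$:
$$
v_y(x)\le\frac{u(x)}{|G|}\int_Gf_y+\frac2{|\Omega|}\int_G\frac{|\xi_y(x')|}{|x-x'|}\,dx' .
$$
By Jensen's inequality, the square of the first term is at most
$$
u(x)^2+\frac{u(x)^2}{|G|}\int_G|f_y^2-1|\le u(x)^2+\frac4{|G|}\int_G|v_y^2-u^2|\le\rho(x)+\frac{4\sqrt{q_y}}{t(x)} .
$$
Thus
$$
v_y(x)\le\Big(\rho(x)+\frac{4\sqrt{q_y}}{t(x)}\Big)^{1/2}+\Xi_y(x),\qquad\Xi_y(x):=\int_{|x-x'|<1}\frac{|\xi_y(x')|}{|x-x'|}\,dx'. \tag{7}
$$

The part of $\Xi_y$ coming from $|x-x'|<R$ has $L^2$ norm at most $2\pi R\|\xi_y\|_2$, by Young's inequality. The rest is bounded pointwise by $\sqrt{2\pi\log(1/R)}\,\|\xi_y\|_2$, by Cauchy–Schwarz. Since $U_R\le CR^{-2}$ and $\int U_R=1$,
$$
\int U_R(x-y)\,\Xi_y(x)^2\,dx\le CL\|\xi_y\|_2^2. \tag{8}
$$

*Step 3: integration.* Define the measure
$$
d\mu=\big(1+\operatorname{sgn}(\rho(x)-\rho(y))\big)\,U_R(x-y)\,\rho(y)\,dx\,dy .
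$$
It is carried by $\{\rho(x)\ge\rho(y)>0\}$. The functions $P$, $\rho\otimes\rho$ and $U_R(x-y)$ are symmetric in $x,y$, so
$$
\int v_y(x)^2\,d\mu=\langle U_R\rangle,\qquad\int\rho(x)\,d\mu=A:=\iint U_R(x-y)\rho(x)\rho(y)\,dx\,dy .
$$
By (6) and (8), $\int q_y\,d\mu\le2q$ and $\int\Xi_y(x)^2\,d\mu\le CL\delta$. Using $\rho(y)\le\rho(x)$ and the maximal inequality in $L^2$,
$$
\int t(x)^{-2}\,d\mu\le2\int_{\{\rho>0\}}\rho\,t^{-2}\le2+32\|\mathsf M\|_2^2\le C(1+I(\rho)).
$$
Take the $L^2(\mu)$ norm of (7) and use Cauchy–Schwarz. This gives
$$
\langle U_R\rangle^{1/2}\le\Big(A+C\sqrt{q(1+I(\rho))}\Big)^{1/2}+C\sqrt{L\delta}.
$$
Squaring and using $A\le\int\rho^2\le CI(\rho)$ proves the lemma. ∎

Let $\hat f(p)=\int fe^{-ip\cdot x}dx$. For $0<\varepsilon<1$ define the quadratic form
$$
\mathcal K(\rho)=\frac1{(2\pi)^2}\int\max\{\hat U(Rp),\varepsilon\}\,|\hat\rho(p)|^2\,dp .
$$
It dominates both $\iint U_R(x-y)\rho(x)\rho(y)$ and $\varepsilon\int\rho^2$, and it is at most $\int\rho^2$.

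**Proposition 4.** *Let $\Psi$ be an $N$-particle state, and let $M$ be an integer with $L\le M\le N-3$. There is a random state $\Phi$, with between $N-M$ and $N$ particles, such that $\mathbb E\gamma_\Phi^{(k)}=\gamma_\Psi^{(k)}$ for $k\le N-M$ and*
$$
\langle U_R\rangle_\Psi\le\mathbb E\Big[\mathcal K(\rho_\Phi)+\varepsilon\big(T(\Phi)-I(\rho_\Phi)\big)+\kappa\big(1+T(\Phi)\big)\Big],\qquad\kappa=\frac{CL}{\varepsilon M}\log\frac{2M}L .
$$

*Proof.* Sample $(X_1,\dots,X_N)$ from $|\Psi|^2$. Let $\Phi_m$ be the normalization of $\Psi(X_1,\dots,X_m,\cdot)$, and let $\rho_m$ be its density. Almost surely $\Phi_m$ is a state with $N-m$ particles. By Fubini's theorem, $\mathbb E\gamma^{(k)}_{\Phi_m}=\gamma_\Psi^{(k)}$ and $\mathbb ET(\Phi_m)=T:=T(\Psi)$. Put
$$
I_m=\mathbb EI(\rho_m),\qquad J_m=\mathbb E\|\rho_m\|_2^2,\qquad K_m=\mathbb E\mathcal K(\rho_m),\qquad Z_m=I_m+J_m .
$$
By (F1) and (F2), $I_m\le T$ and $Z_m\le CT$.

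Given $X_1,\dots,X_m$, the point $X_{m+1}$ has law $\rho_m$. Moreover $\rho_{m+1}$ is the conditional density $\rho_y$ of Lemma 3 for the state $\Phi_m$, at $y=X_{m+1}$. Hence $(\rho_m)$ is an $L^2$-valued martingale and $Z_m$ is nondecreasing. Apply Lemma 3 to $\Phi_m$, take expectations and use Cauchy–Schwarz:
$$
\langle U_R\rangle_\Psi\le K_m+C\sqrt{L(Z_{m+1}-Z_m)(1+T)}+CL(Z_{m+1}-Z_m),\qquad 0\le m<M. \tag{9}
$$

Let $\tau=L/M$ and $Y_m=Z_M-Z_m+\tau(1+T)$. This sequence decreases from $Y_0\le C(1+T)$ to $Y_M=\tau(1+T)$. So for some $m<M$,
$$
\frac{Z_{m+1}-Z_m}{Y_m}=1-\frac{Y_{m+1}}{Y_m}\le\log\frac{Y_m}{Y_{m+1}}\le\frac1M\log\frac C\tau .
$$
Insert this in (9). The arithmetic–geometric mean inequality and $Y_m\le C(1+T)$ give
$$
\langle U_R\rangle_\Psi\le K_m+\frac\varepsilon2Y_m+\frac{C\tau}\varepsilon\log\Big(\frac2\tau\Big)(1+T)\le K_m+\frac\varepsilon2(Z_M-Z_m)+\kappa(1+T).
$$

By orthogonality of martingale increments,
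$$
K_M-K_m=\mathbb E\,\mathcal K(\rho_M-\rho_m)\ge\varepsilon\,\mathbb E\|\rho_M-\rho_m\|_2^2=\varepsilon(J_M-J_m).
$$
Also $I_M-I_m\le(T-I_m)+(T-I_M)$. Therefore
$$
\langle U_R\rangle_\Psi\le\frac{K_m+K_M}2+\varepsilon\,\frac{(T-I_m)+(T-I_M)}2+\kappa(1+T).
$$
Let $\Phi$ be $\Phi_m$ or $\Phi_M$ according to an independent fair coin. ∎

**Choice of parameters.** From now on $L=o(N)$, $N$ is large, and
$$
\varepsilon=\frac1{\log(N/L)},\qquad M=\lceil\varepsilon N\rceil .
$$
Then $\varepsilon\to0$, $M=o(N)$, and $\kappa\le C(L/N)\log^3(N/L)\to0$. For $R=N^{-\alpha}$,
$$
\kappa\le C_\alpha\frac{(\log N)^4}N. \tag{10}
$$

Call a state *admissible* if it has between $N-M$ and $N$ particles. For an admissible state define
$$
\mathcal H(\Phi)=T-\frac a2\big[\mathcal K(\rho)+\varepsilon(T-I)+\kappa T\big],\qquad
\mathcal F_N(\Phi)=\mathcal H(\Phi)+\int V\rho+\frac b6\langle W_r\rangle .
$$
By Proposition 4, each $N$-particle state $\Psi$ yields a random admissible state $\Phi$ with
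$$
N^{-1}\langle\Psi,H_N\Psi\rangle\ge\mathbb E\,\mathcal F_N(\Phi)-\frac{a\kappa}2,\qquad\gamma_\Psi^{(k)}=\mathbb E\,\gamma_\Phi^{(k)}\quad(k\le N-M). \tag{11}
$$

**Lemma 5.** *Let $a\ge0$ stay bounded, and put $\mu=(a-a_*)_++\kappa$. For large $N$ and all admissible states, with constants that also depend on the bound for $a$,*
$$
\mathcal H\ge\Big(1-\frac{a\varepsilon}2\Big)(T-I)+I-\frac a2\int\rho^2-C\kappa T, \tag{12}
$$
$$
\mathcal H\ge cT\min\{1,R^2T\}-C\mu T, \tag{13}
$$
$$
\mathcal H\ge\tfrac12T-CR^{-2}, \tag{14}
$$
$$
\mathcal H\ge-C\mu^2R^{-2}. \tag{15}
$$

*Proof.* The bound (12) follows from $\mathcal K\le\int\rho^2$.

For (13), suppose first that $\int\rho^2\le T/a_*$. Then $\mathcal H\ge T/4-C\mu T$ directly from the definition.

Now suppose $\int\rho^2>T/a_*$. From $1-\hat U(p)=\int(1-\cos p\cdot x)U$ and the Riemann–Lebesgue lemma,
$$
1-\max\{\hat U(p),\varepsilon\}\ge c\min\{1,|p|^2\}.
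$$
Since $|\hat\rho|\le1$, the frequencies $|p|^2\le c_1T$ carry at most half of $\int\rho^2$ when $c_1$ is small. Hence $\int\rho^2-\mathcal K\ge cT\min\{1,R^2T\}$. Then (13) follows from (F1), (F2) and the identity
$$
\mathcal H=\Big(1-\frac{a\varepsilon}2\Big)(T-I)+\Big(I-\frac{a_*}2\int\rho^2\Big)+\frac{a_*}2\Big(\int\rho^2-\mathcal K\Big)-\frac{a-a_*}2\mathcal K-\frac{a\kappa}2T .
$$

For (14), fix a small $\tau>0$. Once $\varepsilon\le\tau$, the Riemann–Lebesgue lemma and $|\hat\rho|\le1$ give $\mathcal K\le\tau\int\rho^2+C_\tau R^{-2}$. Now use $\int\rho^2\le CT$.

Finally, (15) follows from (13) by minimizing over $T$ if $\mu$ is below a small constant. Otherwise it follows from (14). ∎

## 4. The repulsive term

**Lemma 6.** *Fix $g>0$, and let $B$ be a square of side $h$. Let $E_3$ be the minimum, over normalized $\psi\in H^1(B^3)$, of*
$$
\int_{B^3}\Big(\sum_{i=1}^3|\nabla_i\psi|^2+\frac g{r^2}W\Big(\frac{x_1-x_2}r,\frac{x_1-x_3}r\Big)|\psi|^2\Big).
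$$
*Then $E_3\ge(S(g)-o(1))\,r^2h^{-4}$ as $r/h\to0$.*

*Proof.* By scaling, take $B=(0,1)^2$ and $r\to0$. The constant function gives $E_3\le gr^2$. Let $\psi\ge0$ be a minimizer, and let $\bar\psi$ be its mean. By Poincaré's inequality, $\bar\psi\to1$, and $\phi=1-\psi/\bar\psi$ satisfies $\|\phi\|_{H^1}\le Cr$.

Use the coordinates $X=(x_1+x_2+x_3)/3$ and $z=(x_1-x_2,x_1-x_3)$. The Jacobian is one, and
$$
\sum_i|\nabla_i\phi|^2=\tfrac13|\nabla_X\phi|^2+|D\phi|^2 .
$$
Fix a small $d>0$. The region $\{X\in(d,1-d)^2,\ |z|<d\}$ lies in $B^3$, and the double integrals below are over this region. Put
$$
\chi(z)=\min\Big\{1,\frac{\log_+(d/|z|)}{\log(d/\sqrt r)}\Big\}.
$$
Hardy's inequality on a ball in $\mathbb R^4$ gives
$$
\iint\phi^2|D\chi|^2\le\frac{C_d\|\phi\|_{H^1}^2}{\log^2(d/\sqrt r)}=o(r^2).
$$

Let $\tilde\phi$ be $\chi\phi$ truncated to take values in $[0,1]$. Then $\iint|D\tilde\phi|^2\le\iint|D\phi|^2+o(r^2)$. For $|z|\le\sqrt r$ we have $|1-\tilde\phi|\le|1-\phi|$. The potential energy of $1-\tilde\phi$ in $|z|>\sqrt r$ is at most $gr^2\int_{|z|>r^{-1/2}}W=o(r^2)$.

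For a.e. $X$, the function $z\mapsto\tilde\phi(X,rz)$, extended by zero, is a competitor in the definition of $S(g)$. Hence
$$
E_3/\bar\psi^2\ge(1-2d)^2r^2S(g)-o(r^2).
$$
Let $r\to0$ and then $d\to0$. ∎

Let $\Pi_\Lambda=\mathbf 1(-\Delta\le\Lambda)$. For fixed $b>0$ put $b(\lambda)=\lambda^2S(b/\lambda^2)$ and $b(\infty)=b$. By (5) and the continuity of $S$, this function is continuous on $(0,\infty]$.

**Proposition 7.** *Consider a sequence of $n$-particle states with bounded $T$, and numbers $r\to0$ with $nr\to\lambda_0\in(0,\infty]$. For fixed $b,\Lambda>0$,*
$$
T+\frac b6\langle W_r\rangle\ge\operatorname{Tr}(-\Delta\Pi_\Lambda\gamma)+\frac{b(\lambda_0)}6\int\rho^3-o(1). \tag{16}
$$
*In particular, if $\lambda_0=\infty$, then*
$$
\langle W_r\rangle\ge\int\rho^3-o(1). \tag{17}
$$

*Proof.* To deduce (17) from (16), divide by $b$ and let $b\to\infty$ after taking the limit along the sequence.

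Since $\int\rho^3$ is bounded, it suffices to prove (16) with $b(\lambda)$ in place of $b(\lambda_0)$, for each $0<\lambda<\lambda_0$. Put $k=\lfloor\lambda/r\rfloor$. Then $k\to\infty$, and eventually $k\le n$.

Fix $0<t<1$ and tile the plane by square *cells* of side $h=\sqrt{t/k}$. Note that $r/h\to0$. Let $\mathcal N$ be the number of cells containing exactly three of $x_1,\dots,x_k$. Let $A_i$ be the event that $x_i$ lies in such a cell. In this proof $\mathbb E$ and $\mathbb P$ refer to $|\Phi|^2$, and constants do not depend on $t$.

*Step 1: cells with three particles.* By symmetry,
$$
k\Big(\|\mathbf 1_{A_1}\nabla_1\Phi\|^2+\frac b6\langle W_r\rangle\Big)=\sum_{i\le k}\|\mathbf 1_{A_i}\nabla_i\Phi\|^2+\frac b{(k-1)(k-2)}\sum_{i<j<l\le k}\big\langle W_r(x_i-x_j,x_i-x_l)\big\rangle .
$$
The potential of each triple on the right is at least $gr^{-2}W(\cdot/r)$, where $g=b/\lambda^2$.

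Fix a cell and a triple. Freeze all other variables, with the remaining ones among $x_1,\dots,x_k$ outside the cell, and apply Lemma 6. Integrating over the frozen variables and summing over cells and triples shows that the right side is at least $E_3\,\mathbb E\mathcal N$. Since $r^2h^{-4}\to\lambda^2/t^2$,
$$
\|\mathbf 1_{A_1}\nabla_1\Phi\|^2+\frac b6\langle W_r\rangle\ge\big(b(\lambda)-o(1)\big)\frac{\mathbb E\mathcal N}{kt^2}. \tag{18}
$$

*Step 2: the remaining kinetic energy.* Let $F=\Pi_\Lambda\nabla_1\Phi$, with $\Pi_\Lambda$ acting on $x_1$. Fix $x_2,\dots,x_n$. The section of $A_1$ consists of the cells containing exactly two of $x_2,\dots,x_k$, so its area is at most $kh^2/2=t/2$. Cauchy–Schwarz in Fourier space gives $\sup_{x_1}|F|^2\le C\Lambda\int|F|^2dx_1$. Hence $\|\mathbf 1_{A_1}F\|^2\le C\Lambda t$, and
$$
\|\mathbf 1_{A_1^c}\nabla_1\Phi\|^2\ge2\operatorname{Re}\langle F,\mathbf 1_{A_1^c}\nabla_1\Phi\rangle-\|F\|^2\ge\operatorname{Tr}(-\Delta\Pi_\Lambda\gamma)-C\sqrt{\Lambda t}. \tag{19}
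$$

*Step 3: resampling.* Group the cells into square *blocks* of side $d=h\lceil t^3/h\rceil$. Eventually $t^3\le d\le2t^3$. Each block contains $J=kd^2/t$ cells.

Let $P$ be the joint density of $x_1,\dots,x_k$, and let $\mathsf A_i$ average over blocks in the variable $x_i$. The $L^1$ Poincaré inequality gives
$$
\|(1-\mathsf A_i)P\|_1\le Cd\|\nabla_iP\|_1\le Cd\sqrt T\le Cd.
$$
Write
$$
P-\mathsf A_1\cdots\mathsf A_kP=\sum_{i=1}^k\mathsf A_1\cdots\mathsf A_{i-1}(1-\mathsf A_i)P .
$$
The $i$-th term has $L^1$ norm at most $Cd$, and its integral in $x_i$ vanishes. The count $\mathcal N$ differs by at most one from the count with $x_i$ deleted, which does not depend on $x_i$. So replacing $P$ by $\mathsf A_1\cdots\mathsf A_kP$ changes the mean of $\mathcal N$ by at most $Ckd$.

Under the new density, the numbers $k_B$ of particles in the blocks $B$ have the same law as before. Given their blocks, the particles are independent and uniform in them. Therefore
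$$
\mathbb E\mathcal N\ge\mathbb E\sum_BG(k_B)-Ckd,\qquad G(m)=\binom m3J^{-2}(1-1/J)^{(m-3)_+}. \tag{20}
$$

*Step 4: counting.* For integers $m\ge0$ and reals $\omega\ge0$,
$$
6\binom m3\ge(m-2)_+^3\ge3\omega^2(m-2)_+-2\omega^3,\qquad 1-\frac mJ\le(1-1/J)^{(m-3)_+}\le1 .
$$
Hence
$$
6J^2G(m)\ge3\omega^2\big(m-2-m^2/J\big)-2\omega^3 .
$$
Let $\bar\rho$ be the block average of $\rho$, so that $\mathbb Ek_B=kd^2\bar\rho_B$. Put $\Theta=t^{-1/6}$, and in block $B$ choose $\omega=kd^2\min\{\bar\rho_B,\Theta\}$. Since $kt^2J^2=k^3d^4$, summing over blocks gives
$$
\frac6{kt^2}\mathbb E\sum_BG(k_B)\ge\int\min\{\bar\rho,\Theta\}^3-\frac{6\Theta}{kd^2}-\frac{3t\Theta^2}{d^2}\,\mathbb E\sum_B\frac{k_B^2}{k^2}.
$$
We have $\|\rho-\bar\rho\|_1\le Cd$ and $\int\rho^4\le C$. So the first term is at least $\int\rho^3-C/\Theta-C\Theta^2d$. Hölder's inequality and the embedding $H^1(\mathbb R^2)\subset L^{24}$ in the variable $x_1$ give
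$$
\mathbb E\sum_B\frac{k_B^2}{k^2}\le\frac1k+\mathbb P(x_1,x_2\text{ lie in the same block})\le\frac1k+Cd^{11/6}.
$$
Combining these bounds with (20) and $t^3\le d\le2t^3$,
$$
\frac{6\,\mathbb E\mathcal N}{kt^2}\ge\int\rho^3-Ct^{1/6}-o(1).
$$
Insert this in (18) and add (19). Take the limit along the sequence, and then let $t\to0$. ∎

## 5. A bound on the kinetic energy

In the setting of Theorem 1 we put $\ell=1$.

**Proposition 8.** *Assume the hypotheses of Theorem 1(i) or of Theorem 2. If $\Phi_N$ are admissible states with $\mathcal F_N(\Phi_N)\le C\ell^s$, then $\ell^2T(\Phi_N)$ is bounded.*

*Proof.* In all cases $\kappa=o(\ell^{s+2})$. For Theorem 2 this follows from (10) and $\eta<1/(s+2)$.

In case (A), and in Theorem 2 with $\zeta<1$, we have $1-a/a_*\ge c\ell^{s+2}$. Then (12) and (F1) give $\mathcal F_N\ge c\ell^{s+2}T$, which proves the claim.

In the remaining cases $\beta\le1$, $b\ge c\ell^{s+4}$ and $\mu\le C\ell^{s+2}$. Suppose that $\theta=\ell^2T\to\infty$ along a subsequence. Since $\mathcal H\le C$, inequality (12) gives
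$$
\int\rho^2\ge cT. \tag{21}
$$
Let $\tilde\Phi$ be the dilation of $\Phi_N$ with kinetic energy one. Its density satisfies $\int\tilde\rho^2\ge c$. After passing to a further subsequence, one of two cases occurs.

*Case 1: $r^2T\to0$.* Put $\tilde r=r\sqrt T$. Then $\tilde r\to0$. Also $n\tilde r\to\infty$, because $\beta\le1$ and $T\to\infty$. By (17) and $\int\tilde\rho^3\ge(\int\tilde\rho^2)^2$,
$$
\langle W_r\rangle_{\Phi_N}=T^2\langle W_{\tilde r}\rangle_{\tilde\Phi}\ge cT^2 .
$$
With (13) this gives $\mathcal F_N\ge\ell^s(c\theta^2-C\theta)$, a contradiction.

*Case 2: $r^2T\ge c$.* By (14), $T\le CR^{-2}$, so this case is impossible if $\alpha<\beta$. We may therefore assume that $W$ has a core and that the corresponding bound on $\alpha$ holds.

By (F4) applied to $\tilde\rho$, some square of side $T^{-1/2}\le Cr$ has $\rho$-mass at least $c$. Subdivide it into a bounded number of squares. We obtain a square $B$ of mass at least $c'>0$ such that $W_r(x_1-x_2,x_1-x_3)\ge cr^{-4}$ a.e. on $B^3$. If $n_B$ is the number of particles in $B$, Jensen's inequality gives
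$$
\mathbb P(x_1,x_2,x_3\in B)\ge n^{-3}\,\mathbb E(n_B-2)_+^3\ge(c'-2/n)_+^3 .
$$
Thus $\langle W_r\rangle\ge cr^{-4}$, and (15) yields
$$
\mathcal F_N\ge cbr^{-4}-C\mu^2R^{-2}.
$$
The hypotheses give $\mu^2R^{-2}=o(br^{-4})$:

* for fixed $a>a_*$, because $2\alpha<4\beta$;
* for fixed $a=a_*$, because $\mu=\kappa$ satisfies (10) and $2\alpha-2<4\beta$;
* in Theorem 2, because $2\alpha-2\eta(s+2)<4\beta-\eta(s+4)$.

Hence $\ell^{-s}\mathcal F_N\ge c(\ell/r)^4\to\infty$, again a contradiction. ∎

## 6. Trial states

**Lemma 9.** *For fixed $a,b\ge0$, any $\beta>0$ and any $R\to0$, we have $\limsup e_N\le e(a,b_\beta)$.*

*Proof.* Let $u\in C_c^\infty(\mathbb R^2)$ be real and normalized. Such functions suffice to compute $e(a,b_\beta)$. If $\beta<1$, use $u^{\otimes N}$.

Let $\beta\ge1$. Take a compactly supported Lipschitz function $\phi:\mathbb R^4\to[0,1]$ such that $\phi(x_1-x_2,x_1-x_3)$ is symmetric. These functions suffice to compute $S(b)$, by density, truncation, and averaging over permutations (the functional is convex and permutation invariant). Put
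$$
f_{ijk}=1-\phi\Big(\frac{x_i-x_j}r,\frac{x_i-x_k}r\Big),\qquad F=\min_{i<j<k}f_{ijk},\qquad\Psi=Fu^{\otimes N}.
$$
Under the measure $|u^{\otimes N}|^2$, conditionally on any values of $x_1,x_2$, the probability that $F\ne1$ is at most $C(Nr^2+N^3r^4)\to0$. Therefore $\|\Psi\|\to1$, the trap term tends to $\int Vu^2$, and $\langle U_R\rangle\to\int u^4$.

Integration by parts gives
$$
\|\nabla_1\Psi\|^2=\int F^2\,u^{\otimes N}(-\Delta_1u^{\otimes N})+\int|\nabla_1F|^2|u^{\otimes N}|^2 .
$$
The first term tends to $\|\nabla u\|_2^2$ by the same conditional bound. We have $F\le f_{123}$, and for the full gradients $|\nabla F|^2\le\sum_{i<j<k}|\nabla f_{ijk}|^2$ a.e. So the second term plus $\frac b6\langle W_r\rangle$ is at most
$$
\frac16\Big((Nr)^2\int|D\phi|^2+b\int W(1-\phi)^2\Big)\int u^6+o(1).
$$
Let $N\to\infty$ and optimize over $\phi$. The bracket becomes $S(b)$ if $\beta=1$ and $0$ if $\beta>1$. ∎

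**Lemma 10.** *Let $a$ stay bounded, and let $\int|x|^\sigma U<\infty$ with $\sigma\in\{1,2\}$. For $\lambda>0$ put*
$$
E(\lambda)=\lambda^{-2}\Big(1-\frac a{a_*}+C\Big(\frac R\lambda\Big)^\sigma\Big)+b\min\{m_6\lambda^{-4},Cr^{-4}\}.
$$
*Then, with the terms in $\lambda^s$ omitted if $V=0$,*
$$
e_N\le E(\lambda)+\frac{m_V}s\lambda^s, \tag{22}
$$
$$
e_N\le E(\lambda)-\frac1{2N\lambda^2}+C\lambda^s. \tag{23}
$$

*Proof.* For (22) use $Q_\lambda^{\otimes N}$, and put $\rho=Q_\lambda^2$. Since $Q^2\in H^1$,
$$
\int\rho^2-\langle U_R\rangle=\frac12\int U(z)\,\|\rho-\rho(\cdot+Rz)\|_2^2\,dz\le C\lambda^{-2}(R/\lambda)^\sigma .
$$
Moreover $\langle W_r\rangle\le\int\rho^3$ by Hölder's inequality, and $\langle W_r\rangle\le Cr^{-4}$.

For (23), separate the center of mass $X=N^{-1}\sum_ix_i$. Then
$$
L^2_{\rm sym}(\mathbb R^{2N})=L^2(\mathbb R^2_X)\otimes L^2_{\rm rel,sym},\qquad\sum_i(-\Delta_i)=-N^{-1}\Delta_X-\Delta_{\rm rel}.
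$$
Use the mixed state
$$
|Q_\lambda\rangle\langle Q_\lambda|\otimes\operatorname{Tr}_X|Q_\lambda^{\otimes N}\rangle\langle Q_\lambda^{\otimes N}| .
$$
Its interaction energies and relative kinetic energy equal those of $Q_\lambda^{\otimes N}$. The expectation of $-N^{-1}\Delta_X$ drops from $N^{-1}\|\sum_i\nabla_iQ_\lambda^{\otimes N}\|^2=\lambda^{-2}$ to $N^{-1}\lambda^{-2}$. The trap energy per particle is $O(\lambda^s)$, since $|x_1|^s\le C(|X|^s+|x_1-X|^s)$. ∎

## 7. Proof of Theorem 1

### Part (i)

Write $e=e(a,b_\beta)$. It is finite by (F1) if $a<a_*$, and by $\int\rho^3\ge(\int\rho^2)^2$ if $b_\beta>0$. In the cases where (1) is asserted, minimizers exist [1], and we put
$$
\operatorname{dist}(\Phi)=\inf_{u\in\mathcal M}\operatorname{Tr}\big|\gamma_\Phi^{(1)}-|u\rangle\langle u|\big| .
$$

**Claim.** *Every sequence of admissible states satisfies $\liminf\mathcal F_N(\Phi_N)\ge e$. In the cases where (1) is asserted, $\operatorname{dist}(\Phi_N)\to0$ along any subsequence on which $\mathcal F_N(\Phi_N)\to e$.*

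*Proof of the claim.* We may pass to subsequences, and assume that $\mathcal F_N(\Phi_N)$ is bounded above. By Proposition 8, $T$ is bounded. By (12),
$$
\mathcal F_N\ge T+\int V\rho-\frac a2\int\rho^2+\frac b6\langle W_r\rangle-o(1).
$$
In particular $\int V\rho$ is bounded.

Since $n/N\to1$, we have $nr\to\infty$ if $\beta<1$ and $nr\to1$ if $\beta=1$. So (16) holds with $b(\lambda_0)=b_\beta$. If $\beta>1$ or $b=0$, it holds trivially with $b_\beta=0$. By a diagonal argument it also holds for some $\Lambda=\Lambda_N\to\infty$.

Put $\tilde\gamma=\Pi_\Lambda\gamma\Pi_\Lambda/\operatorname{Tr}(\Pi_\Lambda\gamma)$, with density $\tilde\rho$. Since $\operatorname{Tr}((1-\Pi_\Lambda)\gamma)\le T/\Lambda$, we have $\operatorname{Tr}|\tilde\gamma-\gamma|\to0$. By (F2) and interpolation, $\tilde\rho-\rho\to0$ in $L^2\cap L^3$. Therefore
$$
\mathcal F_N\ge\operatorname{Tr}(-\Delta\tilde\gamma)+\int V\rho-\frac a2\int\tilde\rho^2+\frac{b_\beta}6\int\tilde\rho^3-o(1). \tag{24}
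$$

*The trapped case.* By (F3), along a subsequence $\gamma$ and $\tilde\gamma$ converge in trace norm to some $\gamma_\infty$. Write its density as $u^2$ with $u\ge0$. Then (24) and (F2) give
$$
\liminf\mathcal F_N\ge\mathcal E_{a,b_\beta}(u)+\big(\operatorname{Tr}(-\Delta\gamma_\infty)-\|\nabla u\|_2^2\big)\ge e .
$$
If $\mathcal F_N\to e$, then $u\in\mathcal M$, and (F2) gives $\gamma_\infty=|u\rangle\langle u|$.

*The case $V=0$.* Write $\mathcal E=\mathcal E_{a,b_\beta}$ and $v_N=\sqrt{\tilde\rho}$. By (24) and (F2),
$$
\mathcal F_N\ge\mathcal E(v_N)-o(1)\ge e-o(1).
$$

Suppose that $a>a_*$ and $\mathcal F_N\to e$. Testing with $Q_\lambda$ for large $\lambda$ shows $e<0$, so $\int v_N^4\ge c$. By (F4), after translations and along a subsequence, $v_N\rightharpoonup v\neq0$ in $H^1$ and a.e.

For any $w$ with $\|w\|_2^2=m\in(0,1]$, the function $w(\sqrt m\,\cdot)$ is normalized, and
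$$
\mathcal E(w)=m\,\mathcal E\big(w(\sqrt m\,\cdot)\big)+(1-m)\|\nabla w\|_2^2\ge me+(1-m)\|\nabla w\|_2^2 .
$$
Apply this to $v$ and to $v_N-v$. The Brezis–Lieb lemma gives
$$
e=\mathcal E(v)+\lim\mathcal E(v_N-v)\ge e+(1-\|v\|_2^2)\|\nabla v\|_2^2 .
$$
So $\|v\|_2=1$, and the translated densities are tight. The argument of the trapped case now applies, since $\mathcal M$ is translation invariant. This proves the claim. ∎

The claim gives $\liminf_N\inf_\Phi\mathcal F_N(\Phi)\ge e$. With (11) and Lemma 9, this proves $e_N\to e$.

Let $\Psi_N$ be states as in the theorem, and let $\Phi$ be the random state in (11). Then $\mathbb E\mathcal F_N(\Phi)\le e+o(1)$, while $\mathcal F_N\ge e-o(1)$ uniformly. By Markov's inequality, $\mathcal F_N(\Phi)\to e$ in probability.

By the claim, for each $\tau>0$ there is $\tau'>0$ such that, for large $N$, $\mathcal F_N(\Phi)\le e+\tau'$ implies $\operatorname{dist}(\Phi)\le\tau$. Hence $\operatorname{dist}(\Phi)\to0$ in probability.

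Fix a countable dense subset of $\mathcal M$. Let $u_\Phi$ be its first element that realizes $\operatorname{dist}(\Phi)$ to within $1/N$, and let $\nu_N$ be the law of $u_\Phi$. For any unit vector $u$,
$$
\operatorname{Tr}\big|\gamma_\Phi^{(k)}-|u^{\otimes k}\rangle\langle u^{\otimes k}|\big|\le2\sqrt{1-\langle u^{\otimes k},\gamma^{(k)}_\Phi u^{\otimes k}\rangle}\le2\sqrt{k\big(1-\langle u,\gamma_\Phi^{(1)}u\rangle\big)} .
$$
Take $u=u_\Phi$, take expectations, and use $\gamma^{(k)}_{\Psi_N}=\mathbb E\gamma^{(k)}_\Phi$. This proves (1).

### Part (ii)

If $a>a_*$ and $\beta>1$, Lemma 9 gives $\limsup e_N\le e(a,0)=-\infty$.

For the other cases with $a>a_*$, choose a real normalized $u\in C_c^\infty$ with $\|\nabla u\|_2^2<\frac a2\int u^4$. After a sufficiently wide dilation, it satisfies
$$
\|\nabla u\|_2^2<\frac a2\iint U(x-y)u(x)^2u(y)^2\,dx\,dy .
$$
The state $(R^{-1}u(\cdot/R))^{\otimes N}$ then gives
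$$
e_N\le-cN^{2\alpha}+C+CN^{4\beta}.
$$
This tends to $-\infty$ if $\alpha>2\beta$. If $W=0$ near the origin and $\alpha>\beta$, the last term is absent for large $N$.

If $a=a_*$, use (23) with $\sigma=2$ and $\lambda=K\sqrt N R$, where $K$ is a large constant. For $\alpha>1+2\beta$ this gives
$$
e_N\le-cN^{2\alpha-2}+C+CN^{4\beta}\to-\infty .
$$
This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

**Upper bound.** The second inequality in (3) gives $(R/\ell)^\sigma=o(\ell^{s+2})$. So (22) with $\lambda=\ell$, together with (2), yields $\limsup\ell^{-s}e_N\le e_\zeta$.

**Lower bound.** Let $\Phi_N$ be admissible with $\mathcal F_N(\Phi_N)\le C\ell^s$. Use primes for the quantities associated with the state $\ell^n\Phi_N(\ell\,\cdot)$. By Proposition 8, $T'$ is bounded. By (12), (F1) and $\kappa=o(\ell^{s+2})$,
$$
\frac{\mathcal F_N}{\ell^s}\ge\frac1{2\ell^{s+2}}\Big(T'-\frac{a_*}2\int\rho'^2\Big)+\frac{a_*-a}{2\ell^{s+2}}\int\rho'^2+\int|x|^s\rho'+\frac b{6\ell^{s+4}}\langle W_{r/\ell}\rangle'-o(1). \tag{25}
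$$
The second term on the right is bounded. The first, third and fourth terms are nonnegative. Hence $\int|x|^s\rho'$ is bounded and $T'-\frac{a_*}2\int\rho'^2\to0$.

By (F3), along a subsequence $\gamma'\to\gamma_\infty$ in trace norm. The density $u^2$ of $\gamma_\infty$ satisfies
$$
\|\nabla u\|_2^2\le\operatorname{Tr}(-\Delta\gamma_\infty)\le\frac{a_*}2\int u^4 .
$$
By (F1) and (F2), $\gamma_\infty=|u\rangle\langle u|$ with $u=\sqrt t\,Q(\sqrt t(\cdot-x_0))$ for some $t>0$ and $x_0\in\mathbb R^2$.

Since $\eta<\beta\le1$, we have $r/\ell\to0$ and $nr/\ell\to\infty$. So (17) applies, and (25) and (2) give
$$
\liminf\frac{\mathcal F_N}{\ell^s}\ge m_V\Big(\frac{1-\zeta}2t+\frac\zeta4t^2\Big)+\int|x|^su^2\ge m_V\Big(\frac{1-\zeta}2t+\frac\zeta4t^2+\frac{t^{-s/2}}s\Big). \tag{26}
$$
The last inequality is strict unless $x_0=0$. Indeed, for the strictly radially decreasing function $f=u^2(\cdot+x_0)$, the substitution $x\mapsto-x-x_0$ gives
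$$
\int\big(|x+x_0|^s-|x|^s\big)f(x)\,dx=\frac12\int\big(|x+x_0|^s-|x|^s\big)\big(f(x)-f(x+x_0)\big)\,dx,
$$
and the right side is positive when $x_0\ne0$.

The right side of (26) is strictly convex in $t$. Its derivative vanishes at $t=1$, where its value is $e_\zeta$. Thus $\liminf\ell^{-s}\mathcal F_N\ge e_\zeta$, and $\ell^{-s}\mathcal F_N\to e_\zeta$ forces $\gamma'\to|Q\rangle\langle Q|$.

This is the claim of Section 7 for $\ell^{-s}\mathcal F_N$, with $\mathcal M$ replaced by $\{Q_\ell\}$. The error $a\kappa/2$ in (11) is $o(\ell^s)$. The argument following that claim therefore proves (4) and the convergence of the density matrices.

**Sharpness.** Let $\sigma=2$.

1. Suppose $\eta>1/(s+2)$. Then (23) with $\lambda=\ell$ gives $\ell^{-s}e_N\le C-(2N\ell^{s+2})^{-1}\to-\infty$.

2. Suppose $\eta>2\alpha/(s+4)$. Then $K_N=\min\{\ell^{-s-2},R^2\ell^{-s-4}\}\to\infty$. Since $\int\rho^2\le CT$, a ball of radius $cT^{-1/2}$ has $\rho$-mass at most $1/2$, so $\int|x|^s\rho\ge cT^{-s/2}$. We still have $\mu\le C\ell^{s+2}$. With $\theta=\ell^2T$, inequality (13) gives
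$$
\ell^{-s}\mathcal F_N\ge cK_N\,\theta\min\{1,\theta\}-C\theta+c\,\theta^{-s/2}.
$$
The infimum over $\theta>0$ tends to $+\infty$. By (11), $\ell^{-s}e_N\to+\infty$.

3. Suppose $\eta>\beta$ and $\zeta>0$. Then $br^{-4}=o(\ell^s)$, and (22) with $\lambda=\ell$ gives $\limsup\ell^{-s}e_N\le e_\zeta-\zeta m_V/4$.

4. Suppose (3) holds, $\zeta>1$ and $\alpha>2\beta+s\eta/2$. Use (22) with $\lambda=KR\,\ell^{-(s+2)/2}$ and $K$ a large constant. Then $\lambda=o(\ell)$, and
$$
\ell^{-s}e_N\le-c\,\ell^{s+4}R^{-2}+C\ell^4r^{-4}+C\to-\infty .
$$

This completes the proof of Theorem 2. ∎

## References

1. D.-T. Nguyen, J. Ricaud, *Stabilization against collapse of 2D attractive Bose–Einstein condensates with repulsive, three-body interactions*, arXiv:2306.17617.
2. D.-T. Nguyen, *Homogeneous attractive Bose–Einstein condensates with repulsive three-body interactions: the two-dimensional case*, arXiv:2608.29875.
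3. D. Li, Y. Li, Q. Wang, *Condensation and collapse in the mean-field limit of rotating 2D Bose gases with two-body and three-body interactions*, arXiv:2609.06466.
4. L. Junge, F. L. A. Visconti, *Derivation of Hartree theory for two-dimensional attractive Bose gases in almost Gross–Pitaevskii regime*, arXiv:2410.23150.
5. M. Lewin, P. T. Nam, N. Rougerie, *A note on 2D focusing many-boson systems*, Proc. Amer. Math. Soc. 145 (2017), 2441–2454.
6. P. T. Nam, N. Rougerie, *Improved stability for 2D attractive Bose gases*, arXiv:1909.08902.
7. M. Lewin, P. T. Nam, N. Rougerie, *Blow-up profile of rotating 2D focusing Bose gases*, arXiv:1802.01854.
8. P. T. Nam, J. Ricaud, A. Triay, *The condensation of a trapped dilute Bose gas with three-body interactions*, arXiv:2110.08195.
9. A. Triay, F. L. A. Visconti, *Stability of attractive 3D Bose gases with repulsive three-body interactions*, arXiv:2610.37565.
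10. F. Brandão, A. Harrow, *Quantum de Finetti theorems under local measurements with applications*, Comm. Math. Phys. 353 (2017).
11. M. Berta, L. Gavalakis, I. Kontoyiannis, *A third information-theoretic approach to finite de Finetti theorems*, arXiv:2304.05360.
12. M. K.-H. Kiessling, *The Hartree limit of Born's ensemble for the ground state of a bosonic atom or ion*, arXiv:1204.2511.
13. N. Rougerie, *On two properties of the Fisher information*, arXiv:1912.03150.
14. L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972).
15. E. H. Lieb, J. Yngvason, *Ground state energy of the low density Bose gas*, Phys. Rev. Lett. 80 (1998).
16. E. H. Lieb, R. Seiringer, *Proof of Bose–Einstein condensation for dilute trapped gases*, Phys. Rev. Lett. 88 (2002).
17. Y. Guo, R. Seiringer, *On the mass concentration for Bose–Einstein condensates with attractive interactions*, Lett. Math. Phys. 104 (2014).
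18. M. I. Weinstein, *Nonlinear Schrödinger equations and sharp interpolation estimates*, Comm. Math. Phys. 87 (1983).
19. M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).
20. M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, *"Schrödinger inequalities" and asymptotic behavior of the electron density of atoms and molecules*, Phys. Rev. A 16 (1977).
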